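# An elementary proof of the non-archimedean Montel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Montel theorem of Favre, Kiwi and Trucco on the Berkovich projective line. Earlier proofs use the sequential compactness of Berkovich polydiscs of every dimension. We replace it by a three-line ultrametric lemma and work in one variable throughout. We also remove the hypothesis on inseparable degrees when the ground field has characteristic zero, as those authors expected should be possible.

## 1. Introduction

Let $k$ be a complete, non-trivially valued non-archimedean field, and let $\mathbf P$ be the Berkovich projective line over $k$.

At a type II point $x$, a non-constant analytic map $f$ induces a rational map $T_xf$ over the residue field. Write $T_xf(t)=R(t^q)$, where $R'\ne0$ and $q$ is a power of the residue characteristic ($q=1$ if that characteristic is zero). The *inseparable degree* is $\deg^{\rm un}_xf=q$. For constant maps we set it to $1$.

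If $k$ is not algebraically closed, types and degrees are computed over its completed algebraic closure. As in [FKT], *rigid* means of type I.

**Theorem A.** *Let $X\subset\mathbf P$ be open and connected. Every sequence of analytic maps $f_n:X\to\mathbf P\setminus\{0,\infty\}$ has a subsequence converging pointwise to a map $X\to\mathbf P$.*

**Theorem B.** *Let $X\subset\mathbf P$ be open and connected, and let $f_n:X\to\mathbf P\setminus\{0,1,\infty\}$ be analytic maps converging pointwise to $f:X\to\mathbf P$. Assume one of the following:*

*(i) the sequence $\deg^{\rm un}_xf_n$ is bounded for each type II point $x\in X$;*

*(ii) $\operatorname{char}k=0$.*

*Then $f$ is continuous. Moreover, either $f$ is constant, or $f$ omits $0,1,\infty$ and maps non-rigid points to non-rigid points.*

### Previous work

Hsia [H] proved equicontinuity for maps from a disc that omit two points, but this does not give convergent subsequences. Theorems A and B(i) are the main results of Favre, Kiwi and Trucco [FKT]. Their proof analyses how local degrees propagate, and separates the cases of bounded and unbounded degree. In the bounded case it extracts limits of coefficient vectors in Berkovich polydiscs of arbitrary dimension. This requires Poineau's sequential compactness theorem [P], proved earlier over Laurent series fields by Favre [F].

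Rodríguez Vázquez treated maps into affinoids in any dimension [RV1], and maps into hyperbolic curves in residue characteristic zero [RV2]. Her proofs also rest on [P]. I know of no earlier proof of Theorem A that avoids it.

### What is new

1. **A proof of Theorem A without Poineau's theorem or local degrees.** Convergence of $f_n(x)$ means convergence of $|f_n-a|$ at $x$ for every $a\in k$, which is uncountably many conditions. By Lemma 1, it suffices to test against the countably many functions $f_m$ in place of the constants $a$. Factoring polynomials and Helly's theorem on monotone functions do the rest.

2. **A short proof of Theorem B, including the new case (ii).** It needs only Harnack's inequality on a finite tree and Cauchy's estimate. Case (ii) is stated as likely in [FKT], just after their Theorem B, and to my knowledge has not been proved before in mixed characteristic. Thus over $\mathbb C_p$ every family omitting $0,1,\infty$ is normal in the sense of [FKT]. In characteristic $p$, the maps $z^{p^n}$ show that some hypothesis is needed.

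Several ideas are borrowed. Truncating Mittag-Leffler expansions, discarding all but countably many discs, and locating a preimage of the Gauss point at a branch point all occur in [FKT, §§2–3]. Lemmas 1 and 2 are in the spirit of Ostrowski's pseudo-convergent sequences. Harnack's inequality is standard potential theory (compare [BR]). The use of logarithmic derivatives comes from Nevanlinna theory.

## 2. Background

Until §5, **$k$ is algebraically closed.** We write $|g|_x$ for the absolute value of an analytic function $g$ at $x$, and $\zeta_{a,r}$ for the point attached to the disc $|z-a|\le r$. The facts below are standard; see [BR] for the topology and [FvdP, §2.2] for the function theory.

**Topology.** The space $\mathbf P$ is compact, and the continuous functions $|z-a|:\mathbf P\to[0,\infty]$, $a\in k$, separate points. They therefore embed $\mathbf P$ as a closed subspace of $[0,\infty]^k$. For any map $f:X\to\mathbf P$, put $|f-a|_x=|z-a|_{f(x)}$. Then:

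- $f_n(x)$ converges if and only if $|f_n-a|_x$ converges in $[0,\infty]$ for all $a\in k$;
- $f$ is continuous if and only if $|f-a|$ is continuous for all $a\in k$.

**Charts.** A *chart* is a set which, after a Möbius change of the source coordinate, has the form
$$Y=\{|z|\le1,\ |z-a_i|\ge r_i\ \ (1\le i\le s)\}.$$
Here $s\ge0$, $r_i\in|k^\times|$, and the discs $|z-a_i|\le r_i$ are disjoint and contained in $|z|<1$. Let $Y^\circ$ be the connected open set defined by the corresponding strict inequalities.

Every point lies in $Y^\circ$ for arbitrarily small charts $Y$. A connected open set $X\subset\mathbf P$ is a countable union of compact sets [BR, Ch. 7]. Hence it is covered by countably many $Y^\circ$ with $Y\subset X$.

The *skeleton* $\Gamma$ of $Y$ is the finite tree with endpoints $\zeta_{0,1}$ and the $\zeta_{a_i,r_i}$. Its other points lie in $Y^\circ$, and its vertices are its endpoints and branch points. Lengths are measured by the logarithm of the radius. The components of $Y\setminus\Gamma$ are open discs, which we call *side discs*. Each has one boundary point, and that point lies on $\Gamma$.

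**Functions.** Put $t_0=z$ and $t_i=\lambda_i/(z-a_i)$, where $|\lambda_i|=r_i$. Every $g\in\mathcal O(Y)$ has a Mittag-Leffler expansion
$$g=c+\sum_{i=0}^s\sum_{j\ge1}c_{ij}t_i^j,\qquad |c|,|c_{ij}|\le\|g\|:=\max_Y|g|. \tag{1}$$
If $g\ne0$, it has finitely many zeros $b_j$, listed with multiplicity, and on $Y$
$$|g|=C\prod_j|z-b_j|\prod_{i=1}^s|z-a_i|^{m_i},\qquad C>0,\ m_i\in\mathbb Z. \tag{2}$$
We read off three consequences of (2).

**(a)** $|g|$ is constant on the closure of any side disc containing no zero of $g$, since each factor is.

**(b)** Let $\Sigma$ be the finite tree spanned by $\Gamma$ and finitely many non-rigid points of $Y^\circ$. On $\Sigma$, the function $\log|g|$ is piecewise affine with integer slopes. At $w\in\Sigma\cap Y^\circ$, the sum of its outgoing slopes is the number of $b_j$ that retract to $w$. In particular, $\log|g|$ is convex on edges.

Indeed, for $|b|\le1$ the function $\log|z-b|$ rises with slope $1$ from the retraction of $b$ to $\zeta_{0,1}$, and is locally constant elsewhere on $\Sigma$. The $a_i$ retract to points outside $Y^\circ$.

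**(c)** If $g$ has no zeros, then $\log|g|$ is affine on the edges of $\Gamma$ and takes the same values on $Y$ as on $\Gamma$. So $\|g\|$ is attained at a vertex.

Finally, we use *Helly's selection theorem*: a sequence of monotone functions from a real interval to $[-\infty,\infty]$ has a pointwise convergent subsequence. The same holds for continuous convex functions on a compact interval, since each is the maximum of two monotone functions.

## 3. Proof of Theorem A

**Lemma 1.** *Let $(b_n)$ be a sequence in an abelian group with an ultrametric seminorm. If $\lim_n|b_n-b_m|$ exists in $[0,\infty]$ for every $m$, then $\lim_n|b_n-c|$ exists in $[0,\infty]$ for every $c$.*

*Proof.* Otherwise there are $r<r'$ such that $|b_n-c|<r$ infinitely often and $|b_n-c|>r'$ infinitely often. Fix $m$ with $|b_m-c|<r$. Then $|b_n-b_m|<r$ infinitely often and $|b_n-b_m|>r'$ infinitely often, a contradiction. ∎

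We first apply this to linear polynomials, and then pass to bounded functions.

**Lemma 2.** *If $(b_n)$ is a bounded sequence in $k$, then a subsequence of $|z-b_n|$ converges pointwise on $\mathbf P\setminus\{\infty\}$ to a continuous real function.*

*Proof.* By diagonal extraction, assume that $\lim_n|b_n-b_m|$ exists for all $m$. Lemma 1, for the seminorm $|\cdot|_x$ on $k[z]$ and $c=z$, shows that $\phi(x)=\lim_n|z-b_n|_x$ exists. It is clearly finite.

Let $r>\inf\phi$. Evaluating at a point where $\phi<r$ gives $|b_n-b_m|<r$ for all large $m,n$. So the continuous function $\max(|z-b_n|,r)$ is independent of $n$ for large $n$, and equals $\max(\phi,r)$. As $r\downarrow\inf\phi$, these functions converge uniformly to $\phi$. ∎

**Lemma 3.** *If $(g_n)$ is a bounded sequence in $\mathcal O(Y)$, then a subsequence of $|g_n|$ converges pointwise on $Y^\circ$ to a continuous function.*

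*Proof.* Rescale so that $\|g_n\|\le1$. Let $g_{n,d}$ be the expansion (1) of $g_n$ with the terms $j>d$ removed. Then
$$|g_n-g_{n,d}|\le\theta^d,\qquad\text{where }\theta=\max_i|t_i|,$$
and $\theta$ is continuous and $<1$ on $Y^\circ$.

Fix $d$. The function $g_{n,d}\prod_i(z-a_i)^d$ is a polynomial of degree at most $(s+1)d$. Factor it. A root $b$ with $|b|>1$ contributes the constant $|z-b|=|b|$ on $Y$, so
$$|g_{n,d}|=C_n\prod_{j=1}^{N_n}|z-b_{n,j}|\,\prod_{i=1}^s|z-a_i|^{-d},\qquad |b_{n,j}|\le1,\quad N_n\le(s+1)d.$$
Evaluating at $\zeta_{0,1}$ gives $0\le C_n\le1$. Extract so that $N_n$ is constant and $C_n$ converges, and apply Lemma 2 to each factor. Then $|g_{n,d}|$ converges pointwise to a continuous function $\phi_d$.

Diagonalize over $d$. Both $\liminf|g_n|$ and $\limsup|g_n|$ lie within $\theta^d$ of $\phi_d$ for every $d$. So on $Y^\circ$ they coincide, and are the locally uniform limit of the $\phi_d$. ∎

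**Proposition 4.** *Let $g\in\mathcal O(Y)$, and let $f_n\in\mathcal O(Y)$ have no zeros. Then a subsequence of $|f_n-g|$ converges in $[0,\infty]$ at every point of $Y$.*

*Proof.* We may assume $f_n\ne g$ for all $n$. By (b), $\log|f_n-g|$ is convex on each edge of $\Gamma$. Helly's theorem gives a subsequence that converges on $\Gamma$. By (a), it also converges on every side disc in which no $f_n-g$ vanishes.

Each $f_n-g$ has finitely many zeros, so only countably many side discs remain. By diagonal extraction it suffices to treat one of them, say $D$. By (a), $|f_n|$ is a constant $M_n$ on $D$.

If $M_n\to\infty$, then $|f_n-g|\to\infty$ on $D$. Otherwise a subsequence of $f_n-g$ is uniformly bounded on $D$. Cover $D$ by countably many sets $Z^\circ$ with $Z\subset D$ a chart, apply Lemma 3 to each, and diagonalize. ∎

**Proof of Theorem A.** Cover $X$ by countably many charts $Y\subset X$. Apply Proposition 4 to each of the countably many pairs $(Y,\,g=f_m)$ and diagonalize. Along the resulting subsequence, $\lim_n|f_n-f_m|_x$ exists for every $m$ and every $x\in X$.

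By Lemma 1, for the seminorm $|\cdot|_x$ on $\mathcal O(X)$, the limit $\lim_n|f_n-a|_x$ then exists for every $a\in k$. So $f_n(x)$ converges in $\mathbf P$. ∎

## 4. Proof of Theorem B

**Lemma 5 (Harnack).** *Let $x,y\in Y^\circ$, with $x$ non-rigid. There is $\alpha>0$ such that $|g|_y\le|g|_x^{\alpha}$ for all $g\in\mathcal O(Y)$ with $\|g\|\le1$.*

*Proof.* If $y$ is rigid, replace it by $\zeta_{y,r}$ for a fixed small $r>0$; this does not decrease $|g|_y$. Let $\Sigma$ be the tree spanned by $\Gamma$, $x$ and $y$, with $x$ and $y$ counted as vertices.

For $g\ne0$, put $h=-\log|g|\ge0$. Let $w\in Y^\circ$ be a vertex, with neighbours $w_j$ at distances $\ell_j$. By (b), $h$ is concave on edges and its outgoing slopes at $w$ have sum at most $0$. Hence
$$\sum_j\frac{h(w_j)-h(w)}{\ell_j}\le0.$$
Since $h\ge0$, this gives $h(w_j)\le Ch(w)$, with $C$ depending only on $\Sigma$. Following the $N$ edges from $y$ to $x$ gives $h(x)\le C^Nh(y)$. Take $\alpha=C^{-N}$. ∎

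**Proposition 6.** *In the setting of Theorem B, let $Y\subset X$ be a chart. If $f(y)=\infty$ for some $y\in Y^\circ$, then $f=\infty$ on $Y^\circ$.*

*Proof.* If $y$ is rigid, it lies in a side disc, on which every $|f_n|$ is constant. So we may take $y$ non-rigid.

If $|f_n|\ge1$ on $Y$ for infinitely many $n$, Lemma 5 applied to these $1/f_n$ gives the result. Otherwise, for large $n$, the function $\log|f_n|$ takes both signs on $Y$, and so on $\Gamma$. We show that this is impossible.

*Step 1: a branch point.* Follow an arc in $\Gamma$ from a positive to a negative value of $\log|f_n|$. Let $v$ be the first zero, and let $I$ be the edge along which we reach it.

By (c), $\log|f_n|$ and $\log|1-f_n|$ are affine on $I$. They agree just before $v$, where $|f_n|>1$, so they agree on $I$. They cannot both be negative at one point, so $v$ is an end of $I$. Since the arc continues past $v$, it is a branch point of $\Gamma$, and hence a type II point of $Y^\circ$.

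Passing to a subsequence, assume that $v$ and $I$ do not depend on $n$. Thus $|f_n|_v=|1-f_n|_v=1$, and $\log|f_n|$ rises along $I$ away from $v$ with an integer slope $d_n\ge1$.

*Step 2: derivatives at $v$ are small.* Define the Hasse derivatives $\partial_qg\in\mathcal O(Y)$ by $g(z+h)=\sum_q\partial_qg(z)h^q$. Choose $\lambda\in k$ with $|\lambda|=\rho:=\min(1,r_1,\dots,r_s)$.

Suppose $g$ has no zeros. For each rigid $a\in Y$, the disc $|z-a|<\rho$ lies in $Y$, and $|g|$ is constant on it. Cauchy's estimate gives $\rho^q|\partial_qg|\le|g|$ at $a$, and hence on all of $Y$ by density of the rigid points.

For $q\ge1$, apply this to both $f_n$ and $1-f_n$, whose derivatives differ only in sign. On $Y$ we get
$$\left|\frac{\lambda^q\,\partial_qf_n}{f_n(1-f_n)}\right|\le\frac1{\max(|f_n|,|1-f_n|)}=\frac1{\max(1,|f_n|)}\le1.$$
By Lemma 5, for each non-rigid $x\in Y^\circ$ there is $\alpha(x)>0$, independent of $n$ and $q$, such that
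$$\rho^q|\partial_qf_n|_v\le|f_n|_x^{-\alpha(x)}. \tag{3}$$
Taking $x=y$ gives
$$|\partial_qf_n|_v\longrightarrow0\qquad\text{for each fixed }q\ge1. \tag{4}$$

*Step 3: contradiction under (i).* Write $v=\zeta_{a,|c|}$ with $0<|c|<1$, and put $t=(z-a)/c$. The reduction of $f_n$ at $v$ is a rational function of $t$. It is non-constant, since otherwise $|f_n|=1$ near $v$. So it is $T_vf_n$.

By (i), along a subsequence it equals $R_n(t^q)$ with $q$ fixed and $R_n'\ne0$. Over the residue field, $(t+h)^q=t^q+h^q$. The $q$-th Hasse derivative of $R_n(t^q)$ is therefore $R_n'(t^q)\ne0$.

Hasse derivatives in $t$ commute with reduction, so $|c^q\partial_qf_n|_v=1$. This contradicts (4).

*Step 4: contradiction under (ii).* The absolute value of $k$ is trivial or $p$-adic on $\mathbb Q$. So there is $\kappa\ge0$ with $|d|\ge d^{-\kappa}$ for all integers $d\ge1$.

The interior of $I$ consists of the points $\zeta_{a_i,r}$, for some $i$ and for $r$ in an open subinterval of $(0,1)$. Expand $f_n=\sum_{j\in\mathbb Z}c_j(z-a_i)^j$ on the corresponding annulus. By Step 1, the dominant term has index $j=\pm d_n$. For this $j$, at $\zeta_{a_i,r}$ we have
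$$|f_n'|\ge|j|\,|c_j|\,r^{j-1}\ge|d_n|\,|f_n|.$$
Letting this point tend to $v$ gives
$$|f_n'|_v\ge d_n^{-\kappa}. \tag{5}$$

Let $x$ be the midpoint of $I$, at distance $\ell>0$ from $v$. Then (5) and (3) with $q=1$ give
$$\rho\,d_n^{-\kappa}\le\exp(-\alpha(x)\,\ell\,d_n).$$
This forces $d_n$ to be bounded. Now (5) contradicts (4). ∎

**Proof of Theorem B.** Assume that $f$ is not constant. By Proposition 6 and the connectedness of $X$, the map $f$ omits $\infty$. The hypotheses also hold for $1/f_n$ and $1/(1-f_n)$, so $f$ omits $0$ and $1$ too.

Let $Y\subset X$ be a chart. The sequence $|f_n|$ has a finite limit at each vertex of $\Gamma$, so $\|f_n\|$ is bounded by (c). By Lemma 3, $|f-a|=\lim|f_n-a|$ is continuous on $Y^\circ$ for every $a\in k$. Hence $f$ is continuous.

Finally, suppose $f(x)=a\in k$ for a non-rigid $x\in Y^\circ$. Lemma 5, applied to a fixed non-zero multiple of $f_n-a$, gives $f=a$ on $Y^\circ$. Any two sets of the form $Y^\circ$ that meet share a non-rigid point. By connectedness $f=a$ on $X$, a contradiction. ∎

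## 5. Arbitrary ground fields

Let $K$ be the completion of an algebraic closure $\bar k$ of $k$. The projection $\pi:\mathbf P_K\to\mathbf P$ is the topological quotient by $\operatorname{Aut}(\bar k/k)$ [B, §1.3], so it is continuous and open.

The components of $\pi^{-1}(X)$ are open and are permuted by this group. Their images are therefore open, and any two images are equal or disjoint. As $X$ is connected, any one component $X'$ maps onto $X$.

Let $F_n$ be the base change of $f_n$, restricted to $X'$, so that $\pi\circ F_n=f_n\circ\pi$. By §3, a subsequence of $F_n$ converges pointwise to a map $F$. The same subsequence of $f_n$ then converges on $X$, which proves Theorem A.

In the setting of Theorem B we have $f\circ\pi=\pi\circ F$, and §4 applies to $F$. Since $\pi:X'\to X$ is an open surjection, $f$ is continuous. The remaining assertions descend because $\pi$ preserves types and each of $0,1,\infty$ has a single preimage. ∎

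**Remark.** Theorem B also holds if "rigid" is given the narrower meaning "algebraic over $k$". It remains to check that if $F$ is non-constant and $F(x)=b\in\bar k$ for some $x\in X'\cap K$, then $x\in\bar k$.

Choose $a\in\bar k$ and $|x-a|<r<R$ in $|\bar k|$ with $\{|z-a|\le R\}\subset X'$. Let $L/k$ be a finite extension with $a,b\in L$ and $r\in|L^\times|$. The functions $F_n-b$ are power series in $z-a$ over $L$. Their norms at radius $R$ are bounded, and their norms at radius $r$ have a positive limit by §4. So their Weierstrass degrees at radius $r$ are bounded for large $n$.

Weierstrass preparation gives $P_n\in L[z]$ of bounded degree with $|P_n|=|F_n-b|$ on $|z-a|\le r$. If $x$ were transcendental over $L$, then $|\cdot|_x$ and $|\cdot|_{\zeta_{a,r}}$ would be norms on a finite-dimensional $L$-space containing the $P_n$, and hence equivalent. But $P_n$ tends to $0$ for the first and not for the second.
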